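\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\A}{A_\theta^\infty}
\newcommand{\Hz}{\mathcal{H}_0}

\begin{document}

\title{\bf A Short Proof of the Scalar Curvature Formula\\
for the Noncommutative Two Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Connes--Moscovici and
Fathizadeh--Khalkhali for the {\it scalar curvature} of the noncommutative two
torus, for every translation invariant complex structure and every Weyl factor
$k$. The Laplacians on functions and on $(1,0)$-forms are both expressed through
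the resolvent of one {\it Schr\"odinger operator}, with potential proportional
to $k^{-2}$. The curvature on functions becomes the integral of a single term,
and the curvature on forms is its modular conjugate plus a divergence. All the
modular functions then follow from one elementary integral. The existence of
the zeta value is proved along the way, without a pseudodifferential calculus.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the explicit formula for the {\it scalar
curvature} of the noncommutative two torus $\mathbb{T}_\theta^2$ with conformal
class $\tau=\tau_1+i\tau_2$ and Weyl factor $k$. The curvature is the density of
the zeta functional $\Tr(a\triangle^{-s})$ at $s=0$, and it is a sum $R_++R_-$ of
contributions from functions and from $(1,0)$-forms. Let $\partial^*\partial$ be
the flat Laplacian and put $b=(u+k^{-2})^{-1}$. We show that
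\begin{align}
R_+&=-\frac{\pi}{\tau_2}\int_0^\infty
 u\,k^{-1}b\,\partial^*\partial(b)\,b\,k^{-1}\,du, \label{plus}\\
R_-&=k^{-1}R_+k+\frac{\pi}{\tau_2}\,
 \partial\Big(\int_0^\infty k^{-2}b\,\partial^*(b)\,du\Big). \label{minus}
\end{align}
Writing these two expressions in terms of $\log k$ gives the main result
(Theorem \ref{main} below), which is Theorem 5.2 of \cite{FK}, together with its
chiral companion.

The subject began with the {\it Gauss--Bonnet theorem} of Connes and Tretkoff
\cite{CT}, extended to all $\tau$ in \cite{FKGB}. The curvature itself was
computed independently by Connes and Moscovici \cite{CM} and by Fathizadeh and
Khalkhali \cite{FK}. Both used Connes' pseudodifferential calculus \cite{C}, a
rearrangement lemma, and a computer to collect on the order of a thousand terms.
Lesch \cite{L} explained the rearrangement lemma by functional calculus and
divided differences; see also Liu \cite{Liu}. The closest predecessor of the
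present proof is that of Lesch and Moscovici \cite{LM}, who treat both
Laplacians by hand, in the more general setting of Heisenberg modules. They
develop a symbol calculus with a trace formula, compute the resolvent
coefficient for a two-parameter family of Laplacians, exploit the relations
between modular conjugates in this family, and then pass from $k^2$ to its
logarithm. For rational $\theta$, Iochum and Masson \cite{IM} deduced the formula
from a general one for matrix valued operators. Van Nuland, Sukochev and Zanin
\cite{NSZ} recovered $R_+$ for $\tau=i$ from a thirteen term formula in multiple
operator integrals, which rests on the heat expansion of \cite{SZ}.

Our simplification is to move $k$ from the differential operator onto the
spectral parameter. Both resolvents are then expressed through
$(\partial^*\partial+\lambda k^{-2})^{-1}$, so there is only one operator to
expand, and all its derivative terms have constant coefficients. Up to a total
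derivative, its second order coefficient is one term. The Laplacian on forms
needs only an additional first order term. Finally, the two variable function
for $R_+$ is obtained from the one variable function by polarizing a square.
Beyond elementary operator theory and complex analysis, the only tool is
Poisson summation.

Several ingredients have earlier sources. For Schr\"odinger operators with a
matrix potential, the integrand of \eqref{plus} is known in the physics
literature on formal derivative expansions: apart from the outer factors
$k^{-1}$, it is the variation of the second order term of Chan's effective
action \cite{Chan}, as computed by Salcedo \cite[(2.12), (4.8)]{Sal}. The
relation between the two resolvents is the standard commutation formula
\cite{D}. The difference of the resolvents at $\lambda$ and $2\lambda$ was used
in dimension two by Polterovich \cite{P}, who credits Kannai. Working directly in
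the Fourier basis is in the spirit of \cite{SZ}, and the divided difference rules
go back to Daleckii and Krein (cf. \cite{L}). What we need from these sources is
proved below.

The plan is as follows. Section \ref{prel} fixes the notation and relates the two
resolvents. In Section \ref{scal} we define the curvature and obtain a local
expression for it. Section \ref{comp} derives \eqref{plus} and \eqref{minus}, and
Section \ref{logk} converts them into functions of the modular operator.

\section{Preliminaries}\label{prel}

\subsection{The rotation algebra.}
Let $\theta$ be real; irrationality will play no role. The $C^*$-algebra
$A_\theta$ is universal for two unitaries with $VU=e^{2\pi i\theta}UV$. Put
$e_n=U^{n_1}V^{n_2}$ for $n\in\mathbb{Z}^2$. The series $\sum a_ne_n$ with rapidly
decreasing coefficients form a Fr\'echet algebra $\A$, stable under holomorphic
functional calculus. It carries the faithful trace $\tr(\sum a_ne_n)=a_0$ and the
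commuting derivations $\delta_j(e_n)=n_je_n$, with $\tr\circ\delta_j=0$.

Let $\Hz$ be the completion of $\A$ for $\langle x,y\rangle=\tr(y^*x)$. The $e_n$
form an orthonormal basis, and $\tr$ extends continuously to $\Hz$. Elements of
$\A$, viewed as operators on $\Hz$, act by left multiplication.

\subsection{Conformal structure and Weyl factor.}
Fix $\tau=\tau_1+i\tau_2$ with $\tau_2>0$ and a positive invertible $k\in\A$. Set
\[
\partial=\delta_1+\bar\tau\delta_2,\qquad
\partial^*=\delta_1+\tau\delta_2,\qquad
\triangle_0=\partial\partial^*=\delta_1^2+|\tau|^2\delta_2^2+2\tau_1\delta_1\delta_2,
\]
\[
h=2\log k,\qquad w=k^{-2}=e^{-h},\qquad \Delta(y)=e^{-h}ye^{h}.
\]
Thus $\Delta$ is the {\it modular operator} of the weight $\tr(\,\cdot\,e^{-h})$.
The operators $\partial,\partial^*,\triangle_0$ are diagonal in the basis $e_n$,
and we give them their maximal domains. We use parentheses, as in $\partial(k)$,
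for a derivative of an element; $\partial k$ is a product of operators.

\subsection{The two Laplacians.}
The {\it Laplacian} of the perturbed spectral triple attached to
$(\mathbb{T}_\theta^2,\tau,k)$ is
\[
\triangle=\triangle_+\oplus\triangle_-,\qquad
\triangle_+=k\partial^*\partial k,\qquad \triangle_-=\partial^*k^2\partial,
\]
on $\Hz\oplus\Hz$, with grading $\gamma=1\oplus(-1)$ and $\A$ acting on the left.
This is the model in which the curvature is computed in \cite{FK} and \cite{CM};
it is the transpose of the twisted triple of \cite{CT}, see \cite[Section 1]{CM}.
With the closed operator $T=k\partial$ we have $\triangle_+=TT^*$ and
$\triangle_-=T^*T$, so both are selfadjoint and nonnegative. For $\lambda>0$ put
\[
G_\lambda=(\triangle_0+\lambda w)^{-1},\qquad
r_\pm(\lambda)=\lambda(\triangle_\pm+\lambda)^{-1}.
\]

\begin{lemma}\label{res}
We have
\begin{equation}\label{resid}
k^{-1}r_+(\lambda)k=\lambda wG_\lambda,\qquad
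r_-(\lambda)=1-\partial^*G_\lambda\partial\quad\text{on }\Dom\partial .
\end{equation}
The norms of $\lambda G_\lambda$ and $\lambda^{1/2}\partial^*G_\lambda$ are bounded
independently of $\lambda$, and $(\triangle_\pm+1)^{-p}$ is of trace class for
$p>1$.
\end{lemma}

\begin{proof}
The first identity follows from $\triangle_++\lambda=k(\triangle_0+\lambda w)k$.
For the second, let $y=G_\lambda\partial x$ and $x'=x-\partial^*y$. Then
$\partial x'=\lambda wy$, hence $\triangle_-x'=\lambda\partial^*y=\lambda(x-x')$,
that is, $x'=r_-(\lambda)x$.

Choose $c>0$ with $w\geq c$. The norm bounds follow from
\[
\|\partial^*G_\lambda x\|^2+c\lambda\|G_\lambda x\|^2\leq\langle x,G_\lambda x\rangle.
\]
Since $0\leq G_1\leq(\triangle_0+c)^{-1}$, the operator
$(\triangle_++1)^{-1}=k^{-1}G_1k^{-1}$ lies in every Schatten class with $p>1$. The
same holds for $\triangle_-$, because $T^*T$ and $TT^*$ are unitarily equivalent
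off their kernels and $\ker T=\mathbb{C}1$.
\end{proof}

\section{Scalar Curvature}\label{scal}

Let $P_\pm$ be the projection onto $\ker\triangle_\pm$, and let
$\triangle_\pm^{-s}$ vanish on that kernel. For $a\in\A$ and $\operatorname{Re}s>1$
put $\zeta_a^\pm(s)=\Tr(a\triangle_\pm^{-s})$. We shall see that these functions
continue meromorphically to $\operatorname{Re}s>-1/2$, are regular at $0$, and that
there are elements $R_\pm\in\A$, necessarily unique, such that
\[
\zeta^\pm_a(0)+\Tr(aP_\pm)=\tr(aR_\pm),\qquad a\in\A.
\]
The {\it scalar curvature} is $R=R_++R_-$, and the {\it chiral scalar curvature}
is $R^\gamma=R_+-R_-$. (The graded definition in \cite{FK} is printed without the
kernel term, which need not vanish. The element computed there is the one
defined here.)

\subsection{Zeta values from resolvents.}
The resolvents are not of trace class, so we take a difference. Let
\[
\phi(x)=\frac{2}{1+x}-\frac{2}{2+x}=\frac{2}{(1+x)(2+x)}.
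\]
Then $\phi(0)=1$, and $\phi(\triangle_\pm/\lambda)=2r_\pm(\lambda)-r_\pm(2\lambda)$
is of trace class.

\begin{lemma}\label{mellin}
Fix $a$ and a sign, and suppose that
\[
\Tr\big(a\phi(\triangle_\pm/\lambda)\big)=c_1\lambda+c_0+O(\lambda^{-1/2})
\qquad(\lambda\to\infty).
\]
Then $\zeta_a^\pm$ continues meromorphically to $\operatorname{Re}s>-1/2$, is
regular at $0$, and satisfies $\zeta_a^\pm(0)+\Tr(aP_\pm)=c_0$.
\end{lemma}

\begin{proof}
Let $M(s)=\int_0^\infty\phi(x)x^{s-1}dx=\pi(2-2^s)/\sin\pi s$. Summing over the
nonzero eigenvalues, we get for $1<\operatorname{Re}s<2$
\[
M(s)\zeta_a^\pm(s)=\int_0^\infty
\Big(\Tr\big(a\phi(\triangle_\pm/\lambda)\big)-\Tr(aP_\pm)\Big)\lambda^{-s-1}d\lambda .
\]
The bracket is $O(\lambda^2)$ as $\lambda\to0$. Splitting at $\lambda=1$, we see that
the integral is $c_1/(s-1)+(c_0-\Tr(aP_\pm))/s$ plus a function holomorphic for
$-1/2<\operatorname{Re}s<2$. Finally, $M(s)=1/s+O(1)$ at $0$.
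\end{proof}

\subsection{A local expression for the curvature.}
For $\xi\in\mathbb{R}^2$ write $z=\xi_1+\bar\tau\xi_2$ and
$X=z\partial^*+\bar z\partial$. Define elements of $\A$, depending on $(z,\lambda)$,
by
\[
b_0=(|z|^2+\lambda w)^{-1},\qquad b_1=-b_0X(b_0),\qquad
b_2=-b_0\big(X(b_1)+\triangle_0(b_0)\big),
\]
and put $\eta=\partial^*(b_0)+\bar zb_1$.

The function $b_j$ is smooth for $\lambda\geq0$, $(z,\lambda)\neq0$, has the parity
of $j$ in $z$, and satisfies
$b_j(\varepsilon z,\varepsilon^2\lambda)=\varepsilon^{-2-j}b_j(z,\lambda)$ for
$\varepsilon>0$. Hence, in every seminorm of $\A$,
\[
b_j=O(\mu^{-2-j}),\qquad \mu=(|z|^2+\lambda)^{1/2}.
\]
For $\lambda=1$, the function $b_2$ and all its $\xi$-derivatives are
$O(|\xi|^{-4})$. The same is true of $\eta$, because
$\delta_j(b_0)=-\lambda b_0\delta_j(w)b_0$.

\begin{proposition}\label{local}
The hypothesis of Lemma \ref{mellin} holds for every $a\in\A$ and both signs. The
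elements $R_\pm$ exist, and with $\lambda=1$ they are
\[
R_+=k^{-1}\Big(\int_{\mathbb{R}^2}b_2\,d\xi\Big)k^{-1},\qquad
R_-=k^{-1}R_+k+\partial\Big(\int_{\mathbb{R}^2}\eta\,d\xi\Big).
\]
\end{proposition}

\begin{proof}
{\it Diagonal entries.} Take $\xi=n\in\mathbb{Z}^2$. Right multiplication by $e_n$
is unitary and commutes with left multiplications, and
\[
\partial(xe_n)=\big((z+\partial)x\big)e_n,\qquad
\partial^*(xe_n)=\big((\bar z+\partial^*)x\big)e_n.
\]
So if we write $G_\lambda e_n=ge_n$, then
\begin{equation}\label{geq}
(z+\partial)(\bar z+\partial^*)g+\lambda wg=1.
\end{equation}
By \eqref{resid} and \eqref{geq},
\[
r_-(\lambda)e_n=\big(1-z(\bar z+\partial^*)g\big)e_n
=\big(\lambda wg+\partial(\bar z+\partial^*)g\big)e_n.
\]
Using \eqref{resid} for $r_+$ and integrating by parts for $r_-$, we obtain
\begin{equation}\label{diag}
\begin{aligned}
\langle ak^{-1}r_+(\lambda)k\,e_n,e_n\rangle&=\tr(a\lambda wg),\\
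\langle ar_-(\lambda)e_n,e_n\rangle
&=\tr(a\lambda wg)-\tr\big(\partial(a)\,(\bar z+\partial^*)g\big).
\end{aligned}
\end{equation}

{\it Approximation.} Let $\lambda\geq1$. The operator in \eqref{geq} is
$(|z|^2+\lambda w)+X+\triangle_0$. It sends $b_0+b_1+b_2$ to $1+E$, where
$E=X(b_2)+\triangle_0(b_1+b_2)=O(\mu^{-3})$. Thus
$(b_0+b_1+b_2-g)e_n=G_\lambda(Ee_n)$. By the norm bounds of Lemma \ref{res},
\begin{equation}\label{approx}
\lambda wg=\lambda w(b_0+b_1+b_2)+O(\mu^{-3}),\qquad
(\bar z+\partial^*)g=\bar zb_0+\eta+O(\mu^{-3})
\end{equation}
in the norm of $\Hz$, uniformly in $n$ and $\lambda$.

{\it Summation.} Insert \eqref{approx} in \eqref{diag}, take twice the value at
$\lambda$ minus the value at $2\lambda$, and sum over $|n|\leq N$ with
$N\to\infty$. The terms $\lambda wb_1$ and $\bar zb_0$ are odd in $n$ and cancel.
The errors contribute $O(\sum_n\mu^{-3})=O(\lambda^{-1/2})$.

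For the remaining terms we use Poisson summation: if a smooth function $f$ on
$\mathbb{R}^2$ and all its derivatives are $O(|\xi|^{-4})$, then $\hat f$ decreases
rapidly, and so
\[
\sum_nf(n/\sqrt\lambda)=\lambda\int f\,d\xi+O(\lambda^{-1}).
\]
The two terms $\lambda wb_0$ combine into $\phi(|z|^2k^2/\lambda)$, which therefore
contributes a constant times $\lambda$, up to $O(\lambda^{-1})$. Each of
$\lambda wb_2$ and $\eta$ equals $\lambda^{-1}$ times its value at
$(z/\sqrt\lambda,1)$. It therefore contributes $2-1$ times its integral at
$\lambda=1$, up to $O(\lambda^{-2})$. With $\rho=w\int b_2\,d\xi$ and constants
$c_1$ depending on $a$, we have proved
\begin{align*}
\Tr\big(ak^{-1}\phi(\triangle_+/\lambda)k\big)
 &=c_1\lambda+\tr(a\rho)+O(\lambda^{-1/2}),\\
\Tr\big(a\phi(\triangle_-/\lambda)\big)
 &=c_1\lambda+\tr(a\rho)-\tr\Big(\partial(a)\int\eta\,d\xi\Big)+O(\lambda^{-1/2}).
\end{align*}
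Replace $a$ by $k^{-1}ak$ in the first line and integrate by parts in the second.
Lemma \ref{mellin} gives $R_+=k\rho k^{-1}$ and
$R_-=\rho+\partial(\int\eta\,d\xi)$.
\end{proof}

\section{Computation of the Curvature}\label{comp}

Set $\lambda=1$, $u=|z|^2$ and $b=b_0=(u+w)^{-1}$. Integration over
$\xi\in\mathbb{R}^2$ amounts to averaging over $\arg z$ and then applying
$\frac{\pi}{\tau_2}\int_0^\infty du$. The average kills $z^2$ and $\bar z^2$.

\subsection{The Laplacian on functions.}
We have $b_2=-b\triangle_0(b)+bX(bX(b))$. The average of $X(bX(b))$ is $u$ times
\[
\partial\big(b\,\partial^*(b)\big)+\partial^*\big(b\,\partial(b)\big)
=\triangle_0(b^2)+b\triangle_0(b)-\triangle_0(b)b,
\]
by the Leibniz rule. Since $db/du=-b^2$, the average of $b_2$ is
\[
-b\triangle_0(b)+ub\triangle_0(b^2)+ub^2\triangle_0(b)-ub\triangle_0(b)b
=-\frac{d}{du}\big(ub\triangle_0(b)\big)-u\,b\triangle_0(b)b .
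\]
The function $ub\triangle_0(b)$ vanishes at $u=0$ and is $O(u^{-2})$ at infinity.
Proposition \ref{local} now gives \eqref{plus}.

\subsection{The Laplacian on $(1,0)$-forms.}
The average of $\eta=\partial^*(b)-\bar z\,bX(b)$ is
\[
(1-ub)\,\partial^*(b)=wb\,\partial^*(b).
\]
Proposition \ref{local} now gives \eqref{minus}.

\section{The Curvature as a Function of $\log k$}\label{logk}

We first fix the functional calculus (cf. \cite{L}). Let $\Omega$ be the strip
$|\operatorname{Im}x|<\pi$. For $F$ holomorphic on $\Omega^{p+1}$ and $y_j\in\A$, put
\[
F\{y_1\otimes\cdots\otimes y_p\}=\frac{1}{(2\pi i)^{p+1}}\oint
F(x)\,(x_0-h)^{-1}y_1(x_1-h)^{-1}\cdots y_p(x_p-h)^{-1}\,dx,
\]
where each $x_j$ encircles the spectrum of $h$ in $\Omega$. This element of $\A$
depends continuously on $F$ for locally uniform convergence, and the monomial
$x_0^{m_0}\cdots x_p^{m_p}$ gives $h^{m_0}y_1h^{m_1}\cdots y_ph^{m_p}$. Polynomials
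are dense by Runge's theorem, so identities can be checked on monomials. For
instance, a factor $f(x_0)$ multiplies the result by $f(h)$ on the left, and a
factor $f(x_p)$ multiplies it by $f(h)$ on the right.

From now on
\[
s=x_1-x_0,\qquad t=x_2-x_1.
\]
Since $\log\Delta(y)=yh-hy$, the variables $s$ and $t$ act as $\log\Delta$ on the
first and second factor. Thus $F(s)\{y\}=F(\log\Delta)(y)$, and
$F(s,t)\{y_1\otimes y_2\}$ is the element denoted by
$F(\log\Delta_{(1)},\log\Delta_{(2)})(y_1y_2)$ in \cite{FK}.

Write $\ell=\log k=h/2$, and define tensors $\square$ and $\square'$ by
\begin{align*}
\square&=\delta_1(\ell)\otimes\delta_1(\ell)+|\tau|^2\delta_2(\ell)\otimes\delta_2(\ell)
 +\tau_1\big(\delta_1(\ell)\otimes\delta_2(\ell)+\delta_2(\ell)\otimes\delta_1(\ell)\big),\\
\square'&=\tau_2\big(\delta_1(\ell)\otimes\delta_2(\ell)-\delta_2(\ell)\otimes\delta_1(\ell)\big).
\end{align*}
Then $\partial(\ell)\otimes\partial^*(\ell)=\square+i\square'$ and
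$\partial^*(\ell)\otimes\partial(\ell)=\square-i\square'$. Divided differences of a
function $f$ are denoted by $f[x_0,x_1]$ and $f[x_0,x_1,x_2]$.

\begin{lemma}\label{chain}
For $f$ holomorphic on $\Omega$ and $F$ holomorphic on $\Omega^2$,
\begin{align}
\partial^*(f(h))&=2f[x_0,x_1]\{\partial^*(\ell)\},\label{d1}\\
\partial\big(F\{\partial^*(\ell)\}\big)&=F\{\triangle_0(\ell)\}
 +2\,\frac{F(x_1,x_2)-F(x_0,x_2)}{s}\{\square+i\square'\}\nonumber\\
&\hspace{22mm}+2\,\frac{F(x_0,x_2)-F(x_0,x_1)}{t}\{\square-i\square'\},\label{d2}\\
\triangle_0(f(h))&=2f[x_0,x_1]\{\triangle_0(\ell)\}+8f[x_0,x_1,x_2]\{\square\}.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
For monomials, \eqref{d1} and \eqref{d2} are the Leibniz rule, with $h=2\ell$.
Applying \eqref{d2} to $F=2f[x_0,x_1]$ gives \eqref{d3}.
\end{proof}

We apply this with $f(x)=(u+e^{-x})^{-1}$, so that $f(h)=b$. This function is
holomorphic on $\Omega$ for every $u\geq0$, and its first and second divided
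differences are $O(u^{-2})$, locally uniformly. Hence the integrals in
\eqref{plus} and \eqref{minus} may be performed on the scalar functions. These
integrals are holomorphic in the $x_j$, so it suffices to evaluate them at distinct
real points. Put $f_j=f(x_j)$, $w_j=e^{-x_j}$, $\sigma_x=\sinh(x/2)$, and
\[
L(x)=\coth\frac x2-\frac2x,\qquad B(s,t)=\frac{L(s+t)-L(s)}{t}.
\]

\begin{lemma}\label{int}
We have
\[
\int_0^\infty w_0f_0(f_1-f_0)\,du=\frac s2\big(1+L(s)\big),\qquad
\int_0^\infty u(f_1-f_0)^2\,du=sL(s).
\]
\end{lemma}

\begin{proof}
Since $\int_0^\infty f_0f_1\,du=s/(w_0-w_1)$ and $\int_0^\infty f_0^2\,du=1/w_0$, the
first integral is $s/(1-e^{-s})-1$, as claimed. Add to it the same identity with
$x_0$ and $x_1$ exchanged. As $w_0f_0-w_1f_1=u(f_1-f_0)$ and $L$ is odd, this gives
the second.
\end{proof}

\subsection{The contribution of functions.}
In \eqref{plus}, the factors $k^{-1}b$ and $bk^{-1}$ multiply a function of
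$x_0,\dots,x_p$ by
\[
\sqrt{w_0w_p}\,f_0f_p=\frac{f_p-f_0}{2\sigma_{x_p-x_0}}.
\]
Therefore \eqref{d3} gives
\begin{equation}\label{Rp}
-\frac{\tau_2}{\pi}R_+=K(s)\{\triangle_0(\ell)\}+H(s,t)\{\square\},
\end{equation}
where, by Lemma \ref{int},
\begin{equation}\label{K}
K(s)=\frac{1}{s\sigma_s}\int_0^\infty u(f_1-f_0)^2\,du=\frac{L(s)}{\sigma_s},
\end{equation}
and
\[
H(s,t)=\frac{4}{(s+t)\sigma_{s+t}}\int_0^\infty
u(f_2-f_0)\Big(\frac{f_2-f_1}{t}-\frac{f_1-f_0}{s}\Big)du.
\]
Polarization reduces this to the same lemma. Indeed
\[
2(f_2-f_0)(f_2-f_1)=(f_2-f_0)^2+(f_2-f_1)^2-(f_1-f_0)^2,
\]
and similarly for $2(f_2-f_0)(f_1-f_0)$. With $\Phi(x)=xL(x)$ we find
\begin{align}
H(s,t)&=\frac{2}{(s+t)\sigma_{s+t}}
\Big(\frac{\Phi(s+t)+\Phi(t)-\Phi(s)}{t}-\frac{\Phi(s+t)+\Phi(s)-\Phi(t)}{s}\Big)
\nonumber\\
&=\frac{2\big(B(s,t)-B(t,s)\big)}{\sigma_{s+t}}.\label{H}
\end{align}

\subsection{The contribution of $(1,0)$-forms.}
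By \eqref{d1} and Lemma \ref{int},
\[
\int_0^\infty wb\,\partial^*(b)\,du=\big(1+L(s)\big)\{\partial^*(\ell)\}.
\]
By \eqref{d2}, applying $\partial$ to this element gives
\begin{multline*}
\big(1+L(s)\big)\{\triangle_0(\ell)\}-2B(t,s)\{\square+i\square'\}
 +2B(s,t)\{\square-i\square'\}\\
=\big(1+\sigma_sK(s)\big)\{\triangle_0(\ell)\}+\sigma_{s+t}H(s,t)\{\square\}
 +iW(s,t)\{\square'\},
\end{multline*}
where
\begin{equation}\label{W}
W(s,t)=-2\big(B(s,t)+B(t,s)\big).
\end{equation}
Passing from $R_+$ to $k^{-1}R_+k$ multiplies $K$ by $e^{s/2}$ and $H$ by
$e^{(s+t)/2}$. Since $e^{x/2}-\sigma_x=\cosh(x/2)$, formula \eqref{minus} becomes
\begin{equation}\label{Rm}
-\frac{\tau_2}{\pi}R_-=\big(\cosh\tfrac s2\,K(s)-1\big)\{\triangle_0(\ell)\}
+\cosh\tfrac{s+t}{2}\,H(s,t)\{\square\}-iW(s,t)\{\square'\}.
\end{equation}

\subsection{The curvature formulas.}
We can now state the results in the form given in \cite[Theorems 5.2 and 5.3]{FK}.
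They were obtained independently in \cite{CM}.

\begin{theorem}\label{main}
Let $\theta\in\mathbb{R}$, let $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, and let
$k\in\A$ be positive and invertible. The scalar curvature of
$(\mathbb{T}_\theta^2,\tau,k)$ is
\begin{multline*}
R=-\frac{\pi}{\tau_2}\Big(R_1(\log\Delta)\big(\triangle_0(\log k)\big)
+R_2(\log\Delta_{(1)},\log\Delta_{(2)})(\square)\\
-iW(\log\Delta_{(1)},\log\Delta_{(2)})(\square')\Big),
\end{multline*}
where
\[
R_1(x)=\frac{\frac12-\frac{\sinh(x/2)}{x}}{\sinh^2(x/4)},\qquad
R_2(s,t)=\Big(1+\cosh\frac{s+t}{2}\Big)H(s,t),
\]
and $H(s,t)$ equals
\[
-\frac{-t(s+t)\cosh s+s(s+t)\cosh t-(s-t)(s+t+\sinh s+\sinh t-\sinh(s+t))}
{st(s+t)\sinh(s/2)\sinh(t/2)\sinh^2((s+t)/2)},
\]
while
\[
W(s,t)=\frac{-s-t+t\cosh s+s\cosh t+\sinh s+\sinh t-\sinh(s+t)}
{st\sinh(s/2)\sinh(t/2)\sinh((s+t)/2)}.
\]
\end{theorem}

\begin{theorem}\label{chiral}
The chiral scalar curvature $R^\gamma$ is given by the same formula, with $W$
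replaced by $-W$ and with $R_1,R_2$ replaced by
\[
R_1^\gamma(x)=\frac{\frac12+\frac{\sinh(x/2)}{x}}{\cosh^2(x/4)},\qquad
R_2^\gamma(s,t)=\Big(1-\cosh\frac{s+t}{2}\Big)H(s,t).
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{chiral}]
Add and subtract \eqref{Rp} and \eqref{Rm}. It remains to identify the functions.
By \eqref{K} and $2\coth(x/2)=\coth(x/4)+\tanh(x/4)$, the coefficients of
$\triangle_0(\ell)$ are
\begin{align*}
\big(1+\cosh\tfrac x2\big)K(x)-1&=\coth\tfrac x4\,L(x)-1
 =\frac{1}{2\sinh^2(x/4)}-\frac{2\coth(x/4)}{x}=R_1(x),\\
\big(1-\cosh\tfrac x2\big)K(x)+1&=1-\tanh\tfrac x4\,L(x)
 =\frac{1}{2\cosh^2(x/4)}+\frac{2\tanh(x/4)}{x}=R_1^\gamma(x).
\end{align*}
Next, the subtraction formula for $\coth$ gives
\[
B(s,t)=\frac{2}{s(s+t)}-\frac{\sigma_t}{t\,\sigma_s\sigma_{s+t}},
\]
so that \eqref{H} and \eqref{W} read
\[
H=-\frac{2(s+t)(s\sigma_t^2-t\sigma_s^2)+4(s-t)\sigma_s\sigma_t\sigma_{s+t}}
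{st(s+t)\,\sigma_s\sigma_t\sigma_{s+t}^2},\qquad
W=\frac{2s\sigma_t^2+2t\sigma_s^2-4\sigma_s\sigma_t\sigma_{s+t}}
{st\,\sigma_s\sigma_t\sigma_{s+t}}.
\]
These are the stated functions, since $2\sigma_x^2=\cosh x-1$ and
$4\sigma_s\sigma_t\sigma_{s+t}=\sinh(s+t)-\sinh s-\sinh t$.
\end{proof}

\begin{remark}\rm
The Gauss--Bonnet theorem of \cite{CT,FKGB} can be read off from \eqref{plus}. The
element $v=ub$ satisfies $dv/du=wb^2$, and it goes from $0$ to $1$ as $u$ goes from
$0$ to $\infty$. Hence
\[
-\frac{\tau_2}{\pi}\,\tr(R_+)=\int_0^\infty\tr\Big(\frac{dv}{du}\,\triangle_0(v)\Big)du
=\frac12\Big[\tr\big(v\triangle_0(v)\big)\Big]_{u=0}^{\infty}=0,
\]
and $\tr(R_-)=\tr(R_+)$ by \eqref{minus}.
\end{remark}

\end{document}
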